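\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.12in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\sB}{\mathsf B}
\newcommand{\sM}{\mathsf M}
\newcommand{\mrel}{m_{\mathrm{rel}}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\title[The exact number of positive solutions]{The exact number of positive solutions to subcritical Hamiltonian systems below a sharp energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J47, 35B25, 35B40, 35A02}
\keywords{Hamiltonian elliptic system, clustered peaks, uniqueness, exact multiplicity, relative Morse index}
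\begin{document}
\begin{abstract}
We study all positive solutions of a singularly perturbed subcritical
Hamiltonian system with a Morse potential, assuming only that the scaled
energy is at most $c(\eps|\log\eps|)^{-1/2}$. Each of them is close to a
sum of ground states placed near the critical points. A minimum carries
at most one peak. A saddle of index one can carry any number of peaks,
and each number occurs in exactly one way, as a chain along the
descending direction. These solutions are nondegenerate, and we compute
their relative Morse indices.

For multi-well potentials whose critical points have index at most one,
this lists every solution below the threshold. The order of the
threshold is optimal: at a generic saddle of index one, uniqueness fails
at a larger constant multiple of $(\eps|\log\eps|)^{-1/2}$. The scalar
Schr\"odinger equation is included.
\end{abstract}
\maketitle

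\section{Introduction}

Our subject is the solution set of
\begin{equation}\label{eq:system}
 \begin{cases}
 -\eps^2\Delta u+a(x)u=v^p&\text{in }\R^N,\\
 -\eps^2\Delta v+a(x)v=u^q&\text{in }\R^N,\\
 u,v>0,\qquad u(x),v(x)\to0&\text{as }|x|\to\infty,
 \end{cases}
\end{equation}
for small $\eps>0$. The exponents are subcritical:
\begin{equation}\label{eq:exponents}
 N\ge2,\qquad p,q>1,\qquad \frac1{p+1}+\frac1{q+1}>\frac{N-2}{N}.
\end{equation}
The potential $a\in C_b^4(\R^N)$ is a Morse function with $a\ge a_*>0$, and
\begin{equation}\label{eq:tail}
 \nabla a(x)\ne0,\qquad |x|\,|D^2a(x)|\le C|\nabla a(x)|\qquad(|x|\ge R_0).
\end{equation}
It therefore has finitely many critical points $P_1,\dots,P_n$, and we
write $\iota_i=\ind D^2a(P_i)$. Condition \eqref{eq:tail} holds for
regular power tails. It serves only to keep peaks away from infinity.
When $p=q$, subtracting the equations gives $u=v$, and
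\eqref{eq:system} is the nonlinear Schr\"odinger equation.

For that equation, solutions with one peak at each of several
nondegenerate critical points go back to Floer and Weinstein \cite{FW}
and Oh \cite{Oh}. Their uniqueness and number were studied by Grossi
\cite{Grossi}, Cao and Heinz \cite{CH}, and Cao, Li and Luo \cite{CLL}.
For Hamiltonian systems we refer to Ramos and Tavares \cite{RT} and the
survey \cite{BDT}. Guo \cite{Guo} recently proved existence, local
uniqueness and a relative Morse index formula for such solutions of
\eqref{eq:system}. This gives exactly $2^n-1$ solutions in classes where
the peak regions are prescribed and the energy leaves no room for a
further peak.

There are other solutions of bounded energy, because several peaks can
converge to the same point. In the scalar case, Kang and Wei \cite{KW}
found such clusters at maxima and excluded them at nondegenerate minima.
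D'Aprile and Ruiz \cite{DR} found them at saddles. Chains with a growing
number of peaks have been constructed in related problems \cite{AMW,dPWY}.
We know of no exact count in dimension $N\ge2$ that includes clusters,
even for the scalar equation and bounded energy.

We obtain such a count for saddles of index one, with no assumption on
the shape of the solutions. The energy may tend to infinity, and we find
the order at which the count stops being valid. Two difficulties arise.

First, unbounded energy allows local limits that do not decay, such as
tubes or periodic solutions. To exclude them, we cut the superlevel sets
of $u$ and $v$ into parallel segments. Any two segments attract each
other, and the total attraction across a cut must be supplied by the
potential. This way of grouping mass comes from continuous Steiner
symmetrization \cite{Brock,CHVY}. A related comparison of intervals
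appears in \cite{OpenAI}. Moving planes \cite{GNN} then put the peaks near
a saddle of index one in single file.

Second, the interaction between neighbors in a long chain is much
stronger than the confinement by $a$. Even the error in its expansion can
exceed the smallest eigenvalues of the reduced Hessian. Translation
invariance lets us move these errors onto differences of neighboring
displacements. After reversal of the longitudinal direction, the reduced
gradient is strictly monotone on a convex set containing all its zeros.

\subsection{Main conclusions}

For $b>0$ let $W_b=(U_b,V_b)$ be the positive radial ground state of
\begin{equation}\label{eq:limit}
 -\Delta U+bU=V^p,\qquad -\Delta V+bV=U^q\qquad\text{in }\R^N.
\end{equation}
For a solution $z=(u,v)$ of \eqref{eq:system}, put
\[
 \mathcal Q_\eps(z)=\eps^{-N}\int u^{q+1}=\eps^{-N}\int v^{p+1},
 \qquad m_i=\int U_{a(P_i)}^{q+1},\qquad \ell=|\log\eps|.
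\]
The integrals are finite, and $\mathcal Q_\eps$ is a fixed multiple of
the scaled action \cite[Lemma~9.1]{Guo}. We call it the energy.
A \emph{peak} is a local maximum point of $u+v$. Fix small disjoint balls
about the $P_i$. The \emph{type} of $z$ is $\mathbf k=(k_1,\dots,k_n)$,
where $k_i$ is the number of peaks in the $i$th ball.

The first theorem describes an arbitrary solution below the threshold.

\begin{theorem}\label{thm:structure}
There are $c_0,c,C>0$ such that the following holds for small $\eps$.
Let $z$ solve \eqref{eq:system}, with
\begin{equation}\label{eq:threshold}
 \mathcal Q_\eps(z)\le E_\eps:=c_0(\eps\ell)^{-1/2}.
\end{equation}
Then its peaks $\xi_j$ lie within $C(\eps\ell)^{1/2}$ of the critical
set, their mutual distances are at least $c\,\eps\ell$, and
\[
 \Bigl\|z-\sum_jW_{a(\xi_j)}\Bigl(\frac{\cdot-\xi_j}{\eps}\Bigr)\Bigr\|_\infty=o(1)
\]
uniformly over these solutions. Moreover, $k_i\le1$ whenever $\iota_i=0$.
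\end{theorem}

Call a vector $\mathbf k\ne0$ of nonnegative integers \emph{admissible}
if $k_i\le1$ whenever $\iota_i\ne1$. We use the relative Morse index of
\cite{Guo}. Thus $\mrel(z)$ counts, with multiplicity, the parameters
$t\in(0,1)$ for which
\[
 (-\eps^2\Delta+a)\phi=tpv^{p-1}\psi,\qquad
 (-\eps^2\Delta+a)\psi=tqu^{q-1}\phi
\]
has a nonzero solution in $H^2(\R^N)^2$. The solution $z$ is
nondegenerate if there is none for $t=1$.

\begin{theorem}\label{thm:unique}
For small $\eps$ and every admissible $\mathbf k$ with
$\sum k_i\le\eps^{-8/15}$, system \eqref{eq:system} has a nondegenerate
solution $z_{\mathbf k}$ of type $\mathbf k$, with
\[
 \mrel(z_{\mathbf k})=\sum_ik_i(1+\iota_i),\qquad
 \mathcal Q_\eps(z_{\mathbf k})=\sum_ik_im_i+o(1)
\]
uniformly in $\mathbf k$. Every solution which satisfies
\eqref{eq:threshold} and has admissible type $\mathbf k$ equals
$z_{\mathbf k}$.
\end{theorem}

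Near a saddle of index one, the peaks of $z_{\mathbf k}$ form a chain
along the negative eigendirection, with spacing comparable to $\eps\ell$.
To state the count, let $\mathcal N_\eps(E)$ be the number of solutions
with $\mathcal Q_\eps\le E$. Let $\mathcal N_0(E)$ be the number of
admissible $\mathbf k$ with $\sum k_im_i\le E$.

\begin{theorem}\label{thm:count}
Suppose that $a$ has $n_0$ minima, $n_1$ saddles of index one and no other
critical points. For small $\eps$, every solution satisfying
\eqref{eq:threshold} is one of the $z_{\mathbf k}$. For each $\eta>0$ and
all sufficiently small $\eps$,
\[
 \mathcal N_0(E-\eta)\le\mathcal N_\eps(E)\le\mathcal N_0(E+\eta)
 \qquad(0<E\le E_\eps).
\]
If $n_1\ge1$, $\eps\to0$ and $E\to\infty$ with $E\le E_\eps$, then
\[
 \mathcal N_\eps(E)\sim\frac{2^{n_0}E^{n_1}}{n_1!\prod_{\iota_i=1}m_i}.
\]
\end{theorem}

The limiting energies and the indices are recorded by
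\[
 1+\sum_{\mathbf k\ \mathrm{admissible}}s^{\sum k_i(1+\iota_i)}T^{\sum k_im_i}
 =\prod_{\iota_i=0}(1+sT^{m_i})\prod_{\iota_i=1}\frac1{1-s^2T^{m_i}}.
\]
The double well $a=2-(1+|x-e_1|^2|x+e_1|^2)^{-1}$ is an example. It has
two minima and one saddle. The classes in \cite{Guo} contain seven
solutions, while the total number below energy $E$ grows linearly in $E$.

The last theorem shows that the order of $E_\eps$ cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $\iota_i=1$, and let $e$ be an eigenvector of $D^2a(P_i)$ for the
negative eigenvalue. Suppose that $D^3a(P_i)[e,e,e']\ne0$ for some
$e'\perp e$. There is $C_0$ such that, for small $\eps$ and
\[
 C_0(\eps\ell)^{-1/2}\le k\le\eps^{-8/15},
\]
at least two nondegenerate solutions have exactly $k$ peaks, all near
$P_i$, and energy $km_i+o(1)$.
\end{theorem}

The mechanism is that a long chain bends and misses the saddle, leaving
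room there for a separate peak. We do not count clusters at critical
points of index two or more. Theorem~\ref{thm:structure} applies to them,
but Theorem~\ref{thm:unique} does not.

Section~\ref{sec:profiles} collects preliminary facts, and
Section~\ref{sec:concentration} proves Theorem~\ref{thm:structure}.
Sections~\ref{sec:projected} and \ref{sec:position} treat one chain.
The count is completed in Section~\ref{sec:count}, and
Section~\ref{sec:sharp} proves Theorem~\ref{thm:sharp}.

\section{Autonomous profiles and uniform bounds}\label{sec:profiles}

\subsection{The limiting systems}

Write $W=(U,V)=W_1$ and $\tau=\min\{1,p-1,q-1\}$. We use three known
facts, valid under \eqref{eq:exponents}.
\begin{itemize}
\item[(F1)] Every positive $H^1$ solution of \eqref{eq:limit} is a
translate of $W_b$. Both components of $W_b$ have negative radial
derivative away from the origin and a nondegenerate maximum there.
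\item[(F2)] The $H^2$ kernel of the linearization of \eqref{eq:limit} at
$W_b$ is spanned by $\partial_1W_b,\dots,\partial_NW_b$.
\item[(F3)] The system $-\Delta u=v^p$, $-\Delta v=u^q$ has no bounded
positive solution in $\R^N$.
\end{itemize}
The uniqueness in (F1) and fact (F2) are quoted from earlier work in
\cite[(9.1) and Lemma~2.1]{Guo}, and we use them in that form. The strict
monotonicity is in \cite[Section~7]{Guo}. Fact (F3) follows from the
Lane--Emden theorem in the preprint \cite{OpenAI}; for $N\le4$ see
\cite{Souplet}. It is used only for the amplitude bound in
Lemma~\ref{lem:bounds}. In the scalar case the required facts are
classical \cite{Kwong,GS}.

Let $G$ be the decaying fundamental solution of $-\Delta+1$. Define
\[
 M=\int UV,\qquad
 \Psi(\xi)=\int\bigl(U^q(y)U(y-\xi)+V^p(y)V(y-\xi)\bigr)\,dy.
\]
Radial functions are also regarded as functions of the radius.

\begin{lemma}\label{lem:profile}
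Each $f\in\{G,U,V,\Psi\}$ satisfies, as $d\to\infty$,
\[
 f(d)\asymp d^{-(N-1)/2}e^{-d},\qquad f'(d)/f(d)\to-1,\qquad f''(d)/f(d)\to1.
\]
In particular, $|\nabla U|\le CU$, $|\nabla V|\le CV$ and $U+V\le Ce^{-|y|}$.
\end{lemma}

\begin{proof}
The assertion for $G$ is classical. By comparison, $U+V$ decays at every
exponential rate below one. Hence $U^q$, $V^p$ and $U^q*V^p$ are
$O(e^{-(1+\tau/4)|y|})$. Now $U=G*V^p$, $V=G*U^q$ and $\Psi=2G*U^q*V^p$.
By dominated convergence, each is asymptotic to a positive multiple of
$G$. Integrating the radial equations from infinity gives the derivatives.
\end{proof}

\subsection{Estimates for all solutions}

From now on we use the variable $y=x/\eps$. Put $a_\eps(y)=a(\eps y)$,
$A=-\Delta+a_\eps$ and $S(u,v)=(v,u)$, and define
\[
 \mathcal E(z)=SAz-(u_+^q,v_+^p),\qquad
 \sB(z)=\diag(qu_+^{q-1},pv_+^{p-1}),\qquad
 \mathcal H_z=SA-\sB(z).
\]
Then $\mathcal E$ is the gradient of the action $I(z)=\int\mathfrak e$, where
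\[
 \mathfrak e=\nabla u\cdot\nabla v+a_\eps uv-\frac{u_+^{q+1}}{q+1}-\frac{v_+^{p+1}}{p+1}.
\]
We have $\mathcal E(z)\cdot\partial_\alpha z=\partial_\alpha\mathfrak e
-\operatorname{div}(\partial_\alpha u\nabla v+\partial_\alpha v\nabla u)
-(\partial_\alpha a_\eps)uv$. For bounded, exponentially decaying $z$ and
a cutoff $\theta$, this gives the local Pohozaev identity
\begin{equation}\label{eq:pohozaev}
 -\langle\mathcal E(z),\theta\nabla z\rangle
 =\int\theta\,uv\,\nabla a_\eps
 +O\Bigl(\int|\nabla\theta|\,(|z|^2+|\nabla z|^2)\Bigr).
\end{equation}
Fix $h>0$ so that $\sB(z)\le a_*/2$ when $u,v\ge0$ and $u+v\le h$.

\begin{lemma}\label{lem:bounds}
Solutions of \eqref{eq:system} with $\eps\le1$ are uniformly bounded in
$C^{2,1/2}$. The compact set $\Omega=\{u+v\ge h\}$ contains all peaks and
is covered by at most $C\mathcal Q_\eps(z)$ unit balls. Within distance
two of $\Omega$ we have $u,v\ge c>0$. For some $\sigma>0$,
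\begin{equation}\label{eq:decay}
 |z|+|\nabla z|\le Ce^{-\sigma\dist(y,\Omega)},\qquad
 \int(u+v)\le C\mathcal Q_\eps(z).
\end{equation}
\end{lemma}

\begin{proof}
If the amplitudes were unbounded, rescaling at a maximum as in
\cite[Lemma~9.2]{Guo} would give a solution excluded by (F3). Elliptic
estimates then bound the derivatives. At a point of $\Omega$, one
component is at least $h/4$ on a ball of fixed size. The representations
$u=A^{-1}v^p$ and $v=A^{-1}u^q$ give the lower bound for both components,
and this implies the covering estimate. Outside $\Omega$,
\[
 \Delta(u+v)\ge\tfrac12a_*(u+v)>0.
\]
There are no peaks in that region, and comparison on balls disjoint from
$\Omega$ gives the exponential bound. Integration finishes the proof.
\end{proof}

Most of the analysis concerns one critical point $P$. We translate it to
the origin and rotate so that $D^2a(0)$ is diagonal. Dividing $a$ and
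$\eps^2$ by $a(P)$, and multiplying $u,v$ by suitable constants, we arrange
that $a(0)=1$. We call this the \emph{normalization at $P$}. It preserves
the hypotheses and $\mrel$, and changes $\eps$ and $\mathcal Q_\eps$ by
constant factors. Put
\[
 r=\eps^{2/5},\qquad L_1=r/\eps=\eps^{-3/5}.
\]
The symbol $O(\eps^\infty)$ denotes a quantity that is $O(\eps^K)$ for
every $K$.

\section{Concentration estimates}\label{sec:concentration}

In this section $z$ satisfies \eqref{eq:threshold}, where $c_0\le1$ will
be chosen at the end.

\subsection{Location of the mass}

\begin{lemma}\label{lem:location}
The set $\Omega$ lies within distance $CE_\eps\ell$ of the points
$P_i/\eps$, with $C$ independent of $c_0$.
\end{lemma}

\begin{proof}
Let $y_0\in\Omega$, $x_0=\eps y_0$ and $\Lambda=K\log((1+|x_0|)/\eps)$,
with $K$ large and fixed. By the covering estimate, there is
$R\in[2\Lambda,CE_\eps\Lambda]$ such that $\partial B_R(y_0)$ has distance
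at least $\Lambda$ from $\Omega$. Apply \eqref{eq:pohozaev} with a cutoff
of $B_R(y_0)$ that varies in a unit layer. Since $\int\theta uv\ge c$,
\[
 |\nabla a(x_0)|\le2\eps R\sup_{B_{2\eps R}(x_0)}|D^2a|
   +C\eps^{-1}\Bigl(\frac{\eps}{1+|x_0|}\Bigr)^{\sigma K}.
\]
By \eqref{eq:tail}, the gradient of $\log|\nabla a|$ is $O(1/|x|)$ for
$|x|\ge R_0$. If $|x_0|\ge2R_0$, it follows that
$|\nabla a(x_0)|\ge c|x_0|^{-C}$. Since $\eps R=o(|x_0|)$, the first term
on the right is $o(|\nabla a(x_0)|)$. This is impossible for large $K$.
Hence $|x_0|\le2R_0$ and $|\nabla a(x_0)|\le C\eps E_\eps\ell$.
Nondegeneracy of the critical points gives the assertion.
\end{proof}

Normalize at a critical point. Applying the lemma to the normalized system
gives a radius
\begin{equation}\label{eq:L}
 L=C_1c_0(\ell/\eps)^{1/2},
\end{equation}
with $C_1$ independent of $c_0$, such that the part of $\Omega$ near this
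point lies in $B_{L/2}$. Both $z$ and $\nabla z$ are $O(\eps^\infty)$ on
$B_{10L_1}\setminus B_L$. On $B_{10L_1}$ we have $|a_\eps-1|\le Cr^2$.

\subsection{The attraction across a cut}

The next lemma says that a valley in the solution must be wide.

\begin{lemma}\label{lem:valley}
Let $\beta,\eta\in(0,1)$, $|e|=1$, and let $X,X'\in B_{L_1}$ satisfy
$(X-X')\cdot e\ge4\eta$. Suppose that
\[
 u,\ \partial_eu\ge\beta\ \text{ on }B_\eta(X),\qquad
 v,\ -\partial_ev\ge\beta\ \text{ on }B_\eta(X').
\]
Then, for small $\eps$,
\[
 \inf_{y\in B_\eta(X),\ y'\in B_\eta(X')}|\partial_eG(y-y')|\le C(\beta,\eta)\,\eps^{3/10}.
\]
The same holds with $u$ and $v$ interchanged.
\end{lemma}

\begin{proof}
Let $g=(u^q-\eps)_+$ and $f=(v^p-\eps)_+$ on $B_{L_1}$, extended by zero.
These functions are continuous and supported in $\overline{B_L}$. On
$B_{2L_1}$ we have $|(-\Delta+1)u-f|+|(-\Delta+1)v-g|\le Cr^2$. Therefore
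\begin{equation}\label{eq:gradient-rep}
 |\nabla u-\nabla G*f|+|\nabla v-\nabla G*g|\le Cr^2\quad\text{on }B_L.
\end{equation}

For each $s>0$, split $\{g>s\}$ into maximal segments $I$ parallel to
$e$. The layer-cake formula represents $g$ as a superposition of their
indicator functions. Put $t=(X+X')\cdot e/2$. Let $g^+$ be the part of
this superposition for which the midpoint of $I$ lies in
$\{y\cdot e>t\}$, and put $g^-=g-g^+$. Define $f^\pm$ in the same way from
the segments $J$ of $f$.

The function $u$ has equal values at the two ends of each $I$. Hence
$\int g^+\partial_eu=0$, and likewise $\int f^+\partial_ev=0$. Add these
identities and use \eqref{eq:gradient-rep}. The two terms containing both
$g^+$ and $f^+$ cancel, because $\partial_eG$ is odd. By \eqref{eq:decay},
\begin{equation}\label{eq:cut}
 \bigl|\langle g^+,\partial_eG*f^-\rangle+\langle f^+,\partial_eG*g^-\rangle\bigr|
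 \le Cr^2E_\eps\le C\eps^{3/10}.
\end{equation}

For segments on distinct parallel lines, $\int_I\int_JG(y-y')$ is an even
function of the difference of their midpoint heights. It is nonincreasing
when that difference is positive, being a convolution of even unimodal
functions. Its derivative is $\int_I\int_J\partial_eG(y-y')$. Thus all
pairs of segments contribute to \eqref{eq:cut} with the same sign. Here
Fubini's theorem applies because $\nabla G\in L^1$.

Keep only the pairs with $I\subset\{y\cdot e>t\}$ and
$J\subset\{y\cdot e<t\}$. For these, $\partial_eG(y-y')<0$ pointwise. If
$y\in B_{\eta/2}(X)$ and $g(y-\eta e/2)<s<g(y)$, the segment through $y$
at level $s$ is of this kind. These levels fill an interval of length at
least $c(\beta,\eta)$. The same is true for $f$ on $B_{\eta/2}(X')$.
Substitution in \eqref{eq:cut} proves the lemma.
\end{proof}

\subsection{Decomposition into ground states}

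\begin{proposition}\label{prop:decomposition}
The peaks $y_1,\dots,y_k$ in $B_L$ satisfy $k\le CE_\eps$,
$|y_i-y_l|\ge\ell/4$ for $i\ne l$, and
\[
 \Bigl\|z-\sum_iW(\cdot-y_i)\Bigr\|_{C^2(B_{10L_1})}=o(1)
\]
uniformly in $z$.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the set of $C^2_{\rm loc}$ limits of
$z_\nu(X_\nu+\cdot)$, where $\eps_\nu\to0$, $\eps_\nu X_\nu\to0$, and the
solutions $z_\nu$ obey the energy bound. It is closed under translations
and local limits. Its nonzero elements are bounded, positive, real
analytic solutions of \eqref{eq:limit} with $b=1$.

\emph{Step 1. For $(u,v)\in\mathcal L$ and $|e|=1$, there is
$\lambda\in[-\infty,\infty]$ such that $\partial_eu,\partial_ev\ge0$ for
$y\cdot e<\lambda$, and $\partial_eu,\partial_ev\le0$ for $y\cdot e>\lambda$.}
Assume the pair is nonzero. Put
\[
 \alpha_u=\sup\{y\cdot e:\partial_eu(y)>0\},\qquad
 \beta_u=\inf\{y\cdot e:\partial_eu(y)<0\},
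\]
and define $\alpha_v,\beta_v$ similarly. Lemma~\ref{lem:valley} gives
$\alpha_u\le\beta_v$ and $\alpha_v\le\beta_u$. If $\beta_u<\alpha_u$, then
$\partial_ev=0$ in the slab between these heights. The differentiated
equation for $v$ gives $\partial_eu=0$ there, contrary to the definition of
$\alpha_u$. So $\alpha_u\le\beta_u$, and similarly $\alpha_v\le\beta_v$.
This proves the claim.

\emph{Step 2. The constant $(1,1)$ is not in $\mathcal L$.}
Suppose it is, and fix $R$ large and $\eta$ small. Move the base points
continuously towards $\partial B_{L_1}$, where $z_\nu$ is small. We obtain
$(u,v)\in\mathcal L$ whose uniform distance from $(1,1)$ on $B_{4R}$ is
exactly $\eta$. This pair is not constant, so $\partial_e(u,v)\not\equiv0$
for some $e$. By Step~1, after changing the sign of $e$, both derivatives
are nonnegative on a ball of radius $R$ in $B_{4R}$. Their sum $w$ does not
vanish identically there, by analyticity. For small $\eta$ it satisfies
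$-\Delta w\ge\tau w/2$. Testing with the first Dirichlet eigenfunction of
the ball gives a contradiction for large $R$.

\emph{Step 3. Every element of $\mathcal L$ tends to zero at infinity.}
Otherwise a sequence of translates, escaping in some coordinate direction
$e_0$, has a nonzero limit. By Step~1 this limit is monotone along $e_0$.
Translating in the increasing direction gives a nonzero element of
$\mathcal L$ invariant along $e_0$. By Step~1 again, such an element is
monotone in every direction $e$ with $e\cdot e_0\ne0$. Repeating the
translation for a basis of these directions gives a nonzero constant
solution. It must be $(1,1)$, which contradicts Step~2.

A decaying solution decays exponentially. By (F1), the nonzero elements of
$\mathcal L$ are translates of $W$. Consequently every point of
$\Omega\cap B_L$ is at bounded distance from a peak, the distances between
peaks tend to infinity, and $z$ approaches $W$ on each fixed ball about a
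peak. Together with \eqref{eq:decay}, this gives the $C^2$ estimate and the
bound for $k$.

Finally let $d=|y_i-y_l|$ and $e=(y_i-y_l)/d$. Lemma~\ref{lem:valley}
applies with $X=y_i-e$, $X'=y_l+e$, $\eta=1/2$ and a fixed $\beta$. It
gives $d^{-N}e^{-d}\le C\eps^{3/10}$, so $d\ge\ell/4$.
\end{proof}

\subsection{Confinement in the increasing directions}

\begin{lemma}\label{lem:planes}
If $e$ is a unit eigenvector of $D^2a(0)$ with eigenvalue $\mu>0$, then
$|y_i\cdot e|\le1+C\eps L^2$ for all $i$.
\end{lemma}

\begin{proof}
Write $t=y\cdot e$ and $D_\lambda=B_L\cap\{t>\lambda\}$. A superscript
$\lambda$ denotes composition with reflection in $\{t=\lambda\}$. On $B_L$,
$\partial_ea_\eps=\mu\eps^2t+O(\eps^3L^2)$. Hence, for
$\lambda\ge\lambda_0:=1+C\eps L^2$ with $C$ large,
\begin{equation}\label{eq:reflection}
 a_\eps-a_\eps^\lambda\ge\mu\eps^2(t-\lambda)\quad\text{in }D_\lambda.
\end{equation}
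The differences $\phi=u^\lambda-u$ and $\psi=v^\lambda-v$ satisfy
\begin{equation}\label{eq:difference}
 A\phi\ge-pv^{p-1}\psi_-+(a_\eps-a_\eps^\lambda)u^\lambda,\qquad
 A\psi\ge-qu^{q-1}\phi_-+(a_\eps-a_\eps^\lambda)v^\lambda.
\end{equation}
Extend $\phi/(t-\lambda)$ and $\psi/(t-\lambda)$ continuously to the plane.
We claim that both are positive on $\Omega\cap\overline{D_\lambda}$ for all
$\lambda\in[\lambda_0,L]$.

The set of parameters where this fails is closed and omits those near $L$.
If it is nonempty, let $\lambda$ be its largest element. By continuity,
$\phi,\psi\ge0$ on $\Omega\cap D_\lambda$. Kato's inequality gives
$(A-a_*/2)(\phi_-+\psi_-)\le0$ in $D_\lambda\setminus\Omega$. On the
spherical boundary the negative parts are $O(\eps^\infty)$. The maximum
principle gives $\phi_-+\psi_-\le\eta$ throughout $D_\lambda$, with
$\eta=O(\eps^\infty)$.

Take $X\in\Omega\cap\overline{D_\lambda}$ and put $D=B_1(X)\cap D_\lambda$.
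On $D$ we have $u^\lambda\ge u-\eta\ge c$. By \eqref{eq:reflection} and
\eqref{eq:difference},
\[
 A\phi\ge c\eps^2(t-\lambda)-C\eta\ \text{ in }D,\qquad
 \phi\ge-\eta\ \text{ on }\partial D,\qquad \phi=0\ \text{ on }\{t=\lambda\}.
\]
Compare with the corresponding Dirichlet problems in $D$. Hopf's lemma and
the boundary Lipschitz estimate give
\[
 \phi(X)\ge(c\eps^2-C\eta)\min\{1,X\cdot e-\lambda\}.
\]
If $X$ is on the plane, they give $\partial_e\phi(X)\ge c\eps^2-C\eta$.
The same holds for $\psi$, contradicting the choice of $\lambda$.

The claim implies $\partial_e(u+v)<0$ on
$\Omega\cap B_L\cap\{t\ge\lambda_0\}$. This set therefore contains no peak.
Replacing $e$ by $-e$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By \eqref{eq:L}, $\eps L^2=C_1^2c_0^2\ell$. Fix $c_0$ so small that, at
each critical point, the projections of the $y_i$ onto the positive
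eigenspace have length at most $\ell/200$. At a minimum, the separation in
Proposition~\ref{prop:decomposition} then forces $k\le1$. The remaining
assertions follow from that proposition, Lemma~\ref{lem:location} and
\eqref{eq:decay}. Undoing the normalization changes $u+v$ into another
positive combination of the components. By (F1) and the $C^2$ estimate,
this moves each peak by $o(1)$ and preserves their number.
\end{proof}

At a saddle of index one, write $y=(y^1,y^\perp)$, where $y^1$ is the
negative direction. Ordering the peaks by this coordinate, we have also shown
\begin{equation}\label{eq:file}
 y_{j+1}^1-y_j^1\ge0.24\,\ell,\qquad |y_{j+1}^\perp-y_j^\perp|\le\ell/100.
\end{equation}

\section{The projected equation along a chain}\label{sec:projected}

We keep the normalization. Choose a radial cutoff $\chi$, equal to one on
$B_4$ and supported in $B_5$. In this section and the next, $a_\eps$ is
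replaced in $A$, $\mathcal E$ and $I$ by
\[
 \tilde a=1+\chi(y/L_1)(a_\eps-1).
\]
Thus $|\tilde a-1|\le Cr^2$, $|\nabla\tilde a|\le C\eps r$ and
$|D^2\tilde a|\le C\eps^2$.

Let $1\le k\le\eps^{-11/20}$. For a sequence of vectors put
$D_j\xi=\xi_{j+1}-\xi_j$. Let $\mathcal Y$ be the set of
$Y=(y_1,\dots,y_k)$ such that
\[
 |y_i|<L_1,\qquad D_jy^1>\ell/5,\qquad |D_jy^\perp|<D_jy^1/10.
\]
All estimates below remain valid with $2L_1$ in place of $L_1$ in this
definition. Write
\[
 d_j=|D_jy|,\quad \hat y_j=D_jy/d_j,\quad s_i=|y-y_i|,\quad
 W_i=(U_i,V_i)=W(\cdot-y_i),\quad W_Y=\sum_iW_i.
\]
From here on a subscript on $W$ denotes a translate. Note that
$\hat y_i\cdot\hat y_j\ge0.98$. Put $\delta=\tau/120$, fix $\gamma<1$ with
$1-\gamma\le\delta/20$, and set
\[
 \rho=\max\{r^2,\max_je^{-d_j}\}^\gamma.
\]
Then $r^2\le\rho\le\eps^{1/6}$.

Choose a nonzero, radial, nonincreasing $\varphi\in C_c^\infty(B_1)$, and put
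$\zeta_{i\alpha}=\partial_\alpha\varphi(\cdot-y_i)\,(1,1)$. Then
$\langle\zeta_{i\alpha},W_i\rangle=0$, and
$\langle\zeta_{i\alpha},\partial_\beta W_i\rangle$ is a positive multiple of
the identity matrix.

\subsection{A weighted inverse estimate}

\begin{lemma}\label{lem:linear}
There are $\eta_0,C>0$, independent of $k$, with the following property.
Let the $y_i$ have mutual distances at least $1/\eta_0$. Let $\sB$ be
diagonal, with $\|\sB-\sB(W_Y)\|_\infty+\|\tilde a-1\|_\infty\le\eta_0$.
Let $\log\omega$ be Lipschitz with constant $\gamma$. If $w$ is bounded and
$(SA-\sB)w=F+\sum c_{i\alpha}\zeta_{i\alpha}$, then
\[
 \sup\frac{|w|+|\nabla w|}{\omega}+\max_i\frac{|c_i|}{\omega(y_i)}
 \le C\sup\frac{|F|}{\omega}
  +C\max_{i,\alpha}\frac{|\langle\zeta_{i\alpha},w\rangle|}{\omega(y_i)}.
\]
\end{lemma}

\begin{proof}
Replacing $\omega$ by $\max\{\omega,\kappa\}$ and letting $\kappa\to0$, we
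may assume that $w/\omega$ is bounded. Testing with $\zeta_{i\alpha}$ and
using interior estimates reduces the assertion to a bound for
$\sup|w|/\omega$. Suppose this bound fails along a sequence with
$\eta_0\to0$. Normalize the supremum to one, translate to a point where
the quotient exceeds $1/2$, and divide by the weight at that point. We
obtain a nonzero limit with $|w|\le e^{\gamma|y|}$.

If the centers escape, then $\Delta w=w$. Spherical means show that this
has no nonzero solution growing at a rate below one. Otherwise, after a
translation,
\[
 \bigl(S(-\Delta+1)-\sB(W)\bigr)w=\sum_\alpha c_\alpha\zeta_\alpha,\qquad
 \langle\zeta_\alpha,w\rangle=0.
\]
The same growth observation gives
$w=G*S(\sB(W)w+\sum c_\alpha\zeta_\alpha)$. Since $\sB(W)$ decays
exponentially, finitely many iterations show that $w$ does too. Testing
with $\partial_\alpha W$ gives $c=0$. Now (F2) and the orthogonality
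conditions give $w=0$, a contradiction.
\end{proof}

If $\sB$ tends to zero at infinity, $A^{-1}S\sB$ is compact on
$C_0(\R^N)^2$. The lemma and the Fredholm alternative then solve the linear
problem with prescribed $F$ and prescribed moments.

\subsection{The correction and its derivatives}

Let $T_j=\{|(y-y_j)\cdot\hat y_j-d_j/2|\le1\}$ be the slab between two
consecutive centers. Choose a cutoff $\theta_j$ that varies only across
$T_j$, equals one on the side of $y_j$, and vanishes on the other side.

\begin{lemma}\label{lem:correction}
For $Y\in\mathcal Y$ there is a unique $z=z(Y)$ in a fixed small
$C_0$-neighborhood of $W_Y$ such that
\begin{equation}\label{eq:projected}
 \mathcal E(z)=\sum c_{i\alpha}\zeta_{i\alpha},\qquad
 \langle\zeta_{i\alpha},z\rangle=0.
\end{equation}
The pair $(z,c)$ is $C^1$ in $Y$, and $\|z-W_Y\|_\infty\le C\rho^{1/2}$.
With $Z_{i\alpha}=\partial z/\partial y_i^\alpha$ and
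$w_{i\alpha}=Z_{i\alpha}+\partial_\alpha W_i$, we have
\begin{gather}
 |z|+|\nabla z|\le Ce^{-\gamma\dist(y,Y)},\qquad
 |z-W_i|+|w_{i\alpha}|\le C\rho e^{\gamma s_i},\qquad |c_i|\le C\rho,
 \label{eq:z-est}\\
 |Z_{i\alpha}|+|\nabla Z_{i\alpha}|\le Ce^{-\gamma s_i},\qquad
 |\partial c_l/\partial y_i|\le Ce^{-\gamma|y_i-y_l|},\label{eq:Z-est}\\
 |w_{i\alpha}|+|\nabla w_{i\alpha}|\le C\eps^{2\delta}e^{-\gamma d_j/2}
 \quad\text{on }T_j,\quad i=j,j+1.\label{eq:neck}
\end{gather}
\end{lemma}

\begin{proof}
Let $s^{(2)}(y)$ be the distance to the second nearest center. Then
\[
 |\mathcal E(W_Y)|\le Cr^2e^{-\gamma\dist(y,Y)}+Ce^{-\gamma s^{(2)}},
 \qquad |\langle\zeta_{i\alpha},W_Y\rangle|\le C\rho.
\]
If $d=\min d_j$, then $s^{(2)}\ge d/2$ and $s^{(2)}\ge d-s_i$ for each $i$.
The residual is thus bounded by a constant times each of $\rho^{1/2}$,
$e^{-\gamma\dist(y,Y)}$ and $\rho e^{\gamma s_i}$. The map $\sB$ is
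$\tau$-H\"older on bounded sets. Lemma~\ref{lem:linear} with $\omega=1$,
the contraction principle and the implicit function theorem give existence,
uniqueness and $C^1$ dependence. The difference $z-W_Y$ solves a linear
equation with coefficient $\int_0^1\sB(W_Y+t(z-W_Y))\,dt$. The other two
weights give the bounds for $z$, $z-W_i$ and $c_i$ in \eqref{eq:z-est}.

Differentiating \eqref{eq:projected} yields
\begin{equation}\label{eq:differentiated}
 \mathcal H_zZ_{i\alpha}
 =\sum_{l,\beta}\frac{\partial c_{l\beta}}{\partial y_i^\alpha}\zeta_{l\beta}
  -\sum_\beta c_{i\beta}\partial_\alpha\zeta_{i\beta},\qquad
 \langle\zeta_{l\beta},Z_{i\alpha}\rangle
 =\delta_{il}\langle\partial_\alpha\zeta_{i\beta},z\rangle.
\end{equation}
The weight $e^{-\gamma s_i}$ gives \eqref{eq:Z-est}.

Modulo the span of the $\zeta_{l\beta}$, the function $w_{i\alpha}$ has source
$F=\mathcal H_z\partial_\alpha W_i-\sum_\beta c_{i\beta}\partial_\alpha\zeta_{i\beta}$.
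Its moments are $O(\rho)$ at $y_i$ and $O(e^{-\gamma|y_l-y_i|})$ at $y_l$.
Use Lemma~\ref{lem:profile} and the inequality
\[
 |u_+^{q-1}-U_i^{q-1}|\,U_i\le C\min\{|u-U_i|,U_i\}\max\{|u|,U_i\}^{q-1},
\]
which follows by treating $|u-U_i|\le U_i/2$ separately. With its analogue
for $v$, it gives
\begin{equation}\label{eq:source}
 |F|\le C\Bigl(\rho+\min\{\rho e^{2\gamma s_i},1\}\,
 e^{-\gamma\tau\dist(y,Y)}\Bigr)e^{-\gamma s_i}.
\end{equation}
The weight $e^{\gamma s_i}$ completes \eqref{eq:z-est}.

For \eqref{eq:neck} with $i=j$, put $t=(y-y_j)\cdot\hat y_j$ and
$\omega=\exp(-\gamma\min\{t_+,d_j/2\})$. Then $e^{-\gamma s_j}\le\omega$.
We check that $|F|\le C\eps^{2\delta}\omega$.
If $s_j\le\ell/30$, then $\rho e^{2\gamma s_j}\le\eps^{1/10}$.
If $\dist(y,Y)\ge\ell/30$, then
$e^{-\gamma\tau\dist(y,Y)}\le\eps^{2\delta}$.
In the remaining case $y$ is within $\ell/30$ of some $y_l$, $l\ne j$.
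For $l<j$ we have $\omega=1$ and $s_j\ge\ell/6$. For $l>j$ we have
$s_j\ge d_j/2+\ell/15$. Either way $e^{-\gamma s_j}\le\eps^{1/20}\omega$.
The same estimates control the moments, and Lemma~\ref{lem:linear}
applies. The case $i=j+1$ is symmetric.
\end{proof}

\subsection{The reduced action}

Put $\Phi(Y)=I(z(Y))$. The decay estimates justify differentiation, and
\eqref{eq:differentiated} gives
\begin{equation}\label{eq:gradient}
 \frac{\partial\Phi}{\partial y_i^\alpha}
 =\sum_\beta c_{i\beta}\langle\partial_\alpha\zeta_{i\beta},z\rangle
 =-\int_{B_1(y_i)}\mathcal E(z)\cdot\partial_\alpha z.
\end{equation}
The matrices $\langle\partial_\alpha\zeta_{i\beta},z\rangle$ are uniformly
invertible. Hence $\Phi$ is $C^2$, and $\nabla\Phi=0$ exactly when $c=0$.
Write $\nabla_i=\nabla_{y_i}$, let $H_{il}$ be the $N\times N$ blocks of
$H=D^2\Phi$, and set $\sM=MD^2a(0)$.

\begin{lemma}\label{lem:entries}
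For $Y\in\mathcal Y$,
\begin{align}
 |H_{j,j+1}-D^2\Psi(D_jy)|&\le\eps^\delta\Psi(d_j)+\eps^8,\label{eq:near}\\
 |H_{il}|&\le\eps^{(l-i-1)/10}(\Psi(d_j)+\eps^8)
 \quad(i\le j<l,\ l-i\ge2),\label{eq:far}\\
 |\nabla_i(uv)+\nabla(U_iV_i)|&\le C\min\{\rho,e^{-\gamma s_i}\},\label{eq:response}\\
 \Bigl|\sum_lH_{il}-\eps^2\sM\Bigr|&\le C\eps r\rho\ell^N.\label{eq:rows}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:Z-est} and \eqref{eq:gradient},
$|H_{il}|\le Ce^{-\gamma|y_i-y_l|}$ for $i\ne l$. If $d_j\ge10\ell$, this
proves \eqref{eq:near}. If $d_j\le10\ell$, then
\begin{equation}\label{eq:loss}
 e^{-\gamma d_j}\le C\eps^{-\delta/2}\ell^N\Psi(d_j).
\end{equation}
Since $|y_l-y_i|\ge d_j+0.19(l-i-1)\ell$ for $i\le j<l$, we obtain
\eqref{eq:far} in both cases.

For the rest of \eqref{eq:near}, put $l=j+1$. Equations
\eqref{eq:differentiated} and \eqref{eq:gradient} give the exact identity
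\[
 H_{jl}^{\alpha\beta}
 =\langle\theta_jZ_{j\alpha},\mathcal H_zZ_{l\beta}\rangle
  -\langle\theta_jZ_{l\beta},\mathcal H_zZ_{j\alpha}\rangle
 =\mathcal W(Z_{j\alpha},Z_{l\beta}),
\]
where $\mathcal W(X,X')=\int\nabla\theta_j\cdot(X\cdot S\nabla X'-X'\cdot S\nabla X)$.
By \eqref{eq:Z-est} and \eqref{eq:neck}, replacing the arguments by
$-\partial_\alpha W_j$ and $-\partial_\beta W_l$ costs at most
$C\eps^{2\delta}\ell^Ne^{-\gamma d_j}$. Put $N_i=(U_i^q,V_i^p)$. Green's
formula and the profile equation give
\begin{align*}
 \mathcal W(\partial_\alpha W_j,\partial_\beta W_l)
 &=\int\theta_j\bigl(\partial_\alpha W_j\cdot\partial_\beta N_l
                    -\partial_\beta W_l\cdot\partial_\alpha N_j\bigr)\\
 &=-\int\partial_\beta W_l\cdot\partial_\alpha N_j+O(e^{-(1+\tau/4)d_j}).
\end{align*}
The last main term is $\partial_{\alpha\beta}\Psi(D_jy)$. Now
\eqref{eq:loss} proves \eqref{eq:near}.

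The $\alpha$th component of the left side of \eqref{eq:response} is
$w_{i\alpha}\cdot Sz-\partial_\alpha W_i\cdot S(z-W_i)$. Write
$z=W_i+(z-W_i)$. In each product, use the growing bound in
\eqref{eq:z-est} for one factor and the decaying bound for the other. This
gives $C\rho$. The bound $Ce^{-\gamma s_i}$ follows from boundedness of $z$.
The right side of \eqref{eq:response} has integral at most $C\rho\ell^N$.

Finally, \eqref{eq:pohozaev} and \eqref{eq:gradient} give
$\sum_l\nabla_l\Phi=\int uv\,\nabla\tilde a$. Differentiating in $y_i$,
\[
 \sum_lH_{il}=\int U_iV_i\,D^2\tilde a+O(\eps r\rho\ell^N).
\]
The integral is $\eps^2\sM+O(\eps^2r)$, which proves \eqref{eq:rows}.
\end{proof}

The next formula expresses the force on an end of the chain through the
tension in one bond.

\begin{lemma}\label{lem:flux}
Put $\mathfrak r_i=\eps^2r|y_i|+\eps r\rho\ell^N$. Then
\begin{align*}
 \sum_{i\le j}(\nabla_i\Phi-\eps^2\sM y_i)
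 &=\nabla\Psi(D_jy)+O\Bigl(\eps^\delta\Psi(d_j)+\sum_{i\le j}\mathfrak r_i\Bigr),\\
 \sum_{i>j}(\nabla_i\Phi-\eps^2\sM y_i)
 &=-\nabla\Psi(D_jy)+O\Bigl(\eps^\delta\Psi(d_j)+\sum_{i>j}\mathfrak r_i\Bigr).
\end{align*}
The first formula also holds for $j=k$, with the terms in $\Psi$ omitted.
\end{lemma}

\begin{proof}
Translate $y_{j+1},\dots,y_k$ by $t\hat y_j$, $0\le t\le10\ell$. This does
not increase $\rho$. By \eqref{eq:near} and \eqref{eq:far}, the derivative
of $\sum_{i\le j}\nabla_i\Phi$ in $t$ is
\[
 \Psi''(d_j+t)\hat y_j+O\bigl(\eps^\delta\Psi(d_j+t)+\eps^8\bigr).
\]
At $t=10\ell$, \eqref{eq:pohozaev}, \eqref{eq:z-est} and
\eqref{eq:gradient} give
$\sum_{i\le j}\nabla_i\Phi=\int\theta_juv\,\nabla\tilde a+O(\eps^8)$.
On the set where $y_i$ is the nearest center, \eqref{eq:z-est} gives
$|uv-U_iV_i|\le C\min\{\rho,e^{-\gamma s_i}\}$. Hence
\[
 \int\theta_juv\,\nabla\tilde a
 =\sum_{i\le j}\Bigl(\int U_iV_i\nabla\tilde a+O(\eps r\rho\ell^N)\Bigr)
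 =\sum_{i\le j}\bigl(\eps^2\sM y_i+O(\mathfrak r_i)\bigr).
\]
Integration in $t$ proves the first formula. For $j=k$, take $\theta=1$ and
omit the translation. The second formula is symmetric.
\end{proof}

\section{The position equation}\label{sec:position}

Assume now that $k=1$, or that the critical point has index one. In the
second case write $\sM=\diag(-\mu_1,\mu_2,\dots,\mu_N)$, with all
$\mu_\alpha>0$. We treat together the functions
\[
 \Phi_s=(1-s)\Phi_0+s\Phi,\qquad
 \Phi_0(Y)=\frac{\eps^2}2\sum_iy_i\cdot\sM y_i-\sum_j\Psi(D_jy),\qquad0\le s\le1.
\]
Lemma~\ref{lem:flux} and estimates \eqref{eq:near}, \eqref{eq:far} and
\eqref{eq:rows} hold for all of them.

\subsection{A convex set containing all zeros}

Put $\nu_j=j(k-j)$ and $\bar y=k^{-1}\sum y_i$. For a large constant
$\Lambda$, let $\mathcal C$ be the set of configurations with
\[
 |\bar y|\le k\ell,\qquad |D_jy^\perp|\le1,\qquad D_jy^1\ge\ell/2,\qquad
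 \Lambda^{-1}\le\frac{\Psi(D_jy^1)}{\eps^2\ell\nu_j}\le\Lambda.
\]
The last condition confines $D_jy^1$ to an interval in $[0.8\ell,3\ell]$.
Thus $\mathcal C$ is a compact convex subset of $\mathcal Y$. On it
$\rho=r^{2\gamma}\le\eps^{0.72}$.

\begin{lemma}\label{lem:box}
The constant $\Lambda$ can be chosen so that every $Y\in\mathcal Y$ with
$\max_i|\nabla_i\Phi_s|\le\eps^7$ lies in the interior of $\mathcal C$ and
satisfies $|\bar y|\le C\eps^\delta k\ell$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:flux} first gives $\Psi(d_j)\le Ck\eps r\le C\eps^{0.85}$.
Hence $\rho=r^{2\gamma}$ and $\mathfrak r_i\le\eps^{2+\delta}(1+|y_i|)$.

Cut the chain at all bonds longer than $10\ell$, and let $y_1,\dots,y_j$ be
the first piece. By Lemma~\ref{lem:flux}, its barycenter has length at most
$C\eps^\delta(1+(j-1)\ell)$. The coordinate $y_j^1$ exceeds the first
coordinate of that barycenter by at least $(j-1)\ell/10$. So $y_j^1\ge-1$.
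Similarly, the last piece begins at a point with first coordinate at most
one. The two pieces must coincide. Therefore $d_j\le10\ell$ for every $j$,
$|\bar y|\le C\eps^\delta k\ell$ and $|y_i|\le Ck\ell$. This settles $k=1$.

For $k\ge2$ put
\[
 \Sigma_j=\sum_{i\le j}(y_i-\bar y)=-\frac1k\sum_{i\le j<l}(y_l-y_i).
\]
Then $|\Sigma_j|\le5\ell\nu_j$ and $-\Sigma_j^1\ge\ell\nu_j/10$. Apply
Lemma~\ref{lem:flux} to the shorter side of the $j$th bond. Since
$k\min\{j,k-j\}\le2\nu_j$,
\begin{equation}\label{eq:tension}
 \Psi'(d_j)\hat y_j=-\eps^2\sM\Sigma_j
 +O\bigl(\eps^\delta\Psi(d_j)+\eps^{2+\delta}\ell\nu_j\bigr).
\end{equation}
The first component gives $\Psi(d_j)\asymp\eps^2\ell\nu_j$, with constants
depending only on $\sM$. For $\alpha\ge2$, \eqref{eq:tension} becomes
\[
 \Sigma^\alpha_{j+1}-2\Sigma^\alpha_j+\Sigma^\alpha_{j-1}
 =D_jy^\alpha=b_j\frac{\Sigma_j^\alpha}{\nu_j}+O(\eps^\delta\ell),
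 \qquad0<b_j\le C.
\]
Here $\Sigma_0=\Sigma_k=0$, and the second difference of $\nu_j$ is $-2$.
The discrete maximum principle gives
$|\Sigma_j^\alpha|\le C\eps^\delta\ell\nu_j$. Hence
$|D_jy^\perp|\le C\eps^\delta\ell$, and the lemma follows.
\end{proof}

\subsection{Monotonicity and uniqueness}

For $\xi=(\xi_1,\dots,\xi_k)$ define
\[
 \|\xi\|_*^2=\sum_i|\xi_i|^2
 +\sum_j\nu_j\bigl(|D_j\xi^\perp|^2+\ell|D_j\xi^1|^2\bigr).
\]

\begin{lemma}\label{lem:hessian}
For $Y\in\mathcal C$ there are $\kappa_j,\hat\kappa_j\in[1/C,C]$ such that,
uniformly in $Y$, $k$ and $s$,
\begin{equation}\label{eq:form}
\begin{split}
 \eps^{-2}\eta\cdot D^2\Phi_s\,\xi
 ={}&\sum_i\eta_i\cdot\sM\xi_i
 +\sum_j\nu_j\bigl(\kappa_jD_j\eta^\perp\cdot D_j\xi^\perp
                 -\ell\hat\kappa_jD_j\eta^1D_j\xi^1\bigr)\\
 &+o(1)\|\eta\|_*\|\xi\|_*.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Write $H=D^2\Phi_s$ and $R_i=\sum_lH_{il}$. Expanding $\xi_l-\xi_i$ into
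consecutive differences gives
\begin{align*}
 \eta\cdot H\xi={}&\sum_i\eta_i\cdot R_i\xi_i+\sum_j\eta_j\cdot\mathcal A_jD_j\xi\\
 &+\sum_{i\le j<l}\bigl((\eta_i-\eta_j)\cdot H_{il}D_j\xi
                   -(\eta_l-\eta_j)\cdot H_{li}D_j\xi\bigr).
\end{align*}
The last sum runs over all three indices. Since $H_{li}=H_{il}^T$,
\[
 \mathcal A_j:=\sum_{i\le j}\sum_{l>j}(H_{il}-H_{li})
 =\sum_{i\le j}(R_i-R_i^T)=-\sum_{i>j}(R_i-R_i^T).
\]
By \eqref{eq:rows}, $R_i=\eps^2\sM+O(\eps^{2+\delta})$. As $\sM$ is
symmetric,
\[
 |\mathcal A_j|\le C\eps^{2+\delta}\min\{j,k-j\}\le C\eps^{2+\delta}\sqrt{\nu_j}.
\]
The terms with $\mathcal A_j$ therefore belong to the error in
\eqref{eq:form}.

If $l-i\ge2$, \eqref{eq:far} gives
$|H_{il}|\le C\eps^{2+(l-i-1)/10}\ell\min_{i\le j<l}\nu_j$. By
Cauchy--Schwarz, all such pairs contribute at most
\[
 C\eps^2\ell\sum_{t\ge2}t^2\eps^{(t-1)/10}\|\eta\|_*\|\xi\|_*.
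\]
The pairs $l=i+1$ contribute $-\sum_jD_j\eta\cdot H_{j+1,j}D_j\xi$. Here
\eqref{eq:near} allows us to replace $H_{j+1,j}$ by
\[
 D^2\Psi(D_jy)=\Psi''(d_j)\,\hat y_j\otimes\hat y_j
 +\frac{\Psi'(d_j)}{d_j}(\mathrm{Id}-\hat y_j\otimes\hat y_j).
\]
Since $|\hat y_j^\perp|\le C/\ell$, replacing $\hat y_j$ by the first
coordinate vector costs $O(\eps^2\ell^{-1/2})\|\eta\|_*\|\xi\|_*$. We obtain
\eqref{eq:form} with $\kappa_j=|\Psi'(d_j)|/(\eps^2\nu_jd_j)$ and
$\hat\kappa_j=\Psi''(d_j)/(\eps^2\nu_j\ell)$.
\end{proof}

Let $\mathsf J$ reverse the sign of the negative directions of $\sM$ in
each $\xi_i$. Lemma~\ref{lem:hessian} gives
\begin{equation}\label{eq:monotone}
 \mathsf J\xi\cdot D^2\Phi_s\,\xi\ge c\eps^2\|\xi\|_*^2\qquad\text{on }\mathcal C.
\end{equation}

\begin{proposition}\label{prop:critical}
The function $\Phi$ has exactly one critical point $Y^*$ in $\mathcal Y$.
It is nondegenerate and has index $k\ind D^2a(0)$. If $Y\in\mathcal Y$ and
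$\nabla\Phi(Y)=O(\eps^\infty)$, then $Y-Y^*=O(\eps^\infty)$.
\end{proposition}

\begin{proof}
We first find a critical point of $\Phi_0$. For $k=1$ take the origin. For
$k\ge2$, maximize $\Phi_0$ over configurations on the first axis with gaps
at least $\ell/5$. At a maximizer $\bar y=0$ and
$|\Psi'(d_j)|\le\eps^2\mu_1|\Sigma_j^1|$, with equality if $d_j>\ell/5$.
Since $|\Sigma_j^1|\ge\ell/10$, all gaps are at most $3\ell$. Then
$\eps^2|\Sigma_j^1|\le C\eps^{0.9}\ell$, so no gap equals $\ell/5$. The
maximizer is a critical point in $\mathcal Y$.

By Lemma~\ref{lem:box}, the critical points of $\Phi_s$ avoid
$\partial\mathcal C$. By \eqref{eq:monotone}, they are nondegenerate. The
implicit function theorem and compactness continue the critical point to
$s=1$. Integrating \eqref{eq:monotone} along segments in $\mathcal C$ gives
uniqueness and the last assertion. The Hessian is negative definite on one
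eigenspace of $\mathsf J$ and positive definite on the other, which gives
the index.
\end{proof}

\subsection{Nondegeneracy and the relative Morse index}

The pair $z^*=z(Y^*)$ solves the system with potential $\tilde a$. It is
positive by the maximum principle. We call it the \emph{$k$-chain} at $P$.

\begin{lemma}\label{lem:chain}
The $k$-chain satisfies $\|\mathcal H_{z^*}^{-1}\|_{C_0\to C_0}\le\eps^{-3}$ and
\[
 \mrel(z^*)=k(1+\ind D^2a(0)),\qquad \int(u^*)^{q+1}=k\int U^{q+1}+o(1).
\]
\end{lemma}

\begin{proof}
For $\xi\in\R^{kN}$ put $Z_\xi=\sum\xi_i^\alpha Z_{i\alpha}$. Since $c=0$,
\eqref{eq:differentiated} and \eqref{eq:gradient} show that
$\mathcal H_{z^*}Z_\xi$ is a combination of the $\zeta_{i\alpha}$. Its
coefficients are obtained from $H\xi$ by uniformly invertible $N\times N$
matrices, and $\langle\mathcal H_{z^*}Z_\xi,Z_\xi\rangle=\xi\cdot H\xi$.
If $\mathcal H_{z^*}w=F$, write $w=Z_\xi+w_0$, where $w_0$ has zero moments.
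Lemma~\ref{lem:linear} gives $\|w_0\|_\infty+|H\xi|_\infty\le C\|F\|_\infty$.
By \eqref{eq:monotone}, $|\xi|\le C\eps^{-2}\sqrt k\,\|F\|_\infty$. This
proves the inverse bound.

For the index we use the Schur form
\[
 \mathcal K[f]=\max\{\langle\mathcal H_{z^*}w,w\rangle:
                 w=(\phi,\psi)\in(H^1)^2,\ \phi+\psi=f\}.
\]
By \cite[Propositions~6.3 and 6.6]{Guo}, $\mrel$ is its negative index, the
essential spectrum is positive, and the form for $W$ has negative index
one. Let $X\subset H^1$ be the subspace orthogonal in $L^2$ to all
$\partial_\alpha\varphi(\cdot-y_i)$. Because the two components of each
$\zeta_{i\alpha}$ are equal, $Z_\xi$ is the maximizer for the sum $f_\xi$ of
its components. Moreover, $f_\xi$ is $\mathcal K$-orthogonal to $X$, and
$\mathcal K[f_\xi]=\xi\cdot H\xi$. The $f_\xi$ span a complement of $X$. Thus
\[
 \mrel(z^*)=n_-(\mathcal K|_X)+k\ind D^2a(0).
\]
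Deform $\tilde a$ linearly to $1$ and $\sB(z^*)$ to $\sB(W_Y)$. Then, with
$k$ fixed, dilate $Y$ to infinity. Lemma~\ref{lem:linear} shows that
$\mathcal K|_X$ stays nondegenerate, so its index is constant. At large
separation, the localization in \cite[Lemmas~6.7 and 6.8]{Guo} shows that
this index is the sum of the one-peak indices. The constraints are
supported in the cores and are unaffected by the cutoffs. For one peak,
(F2) shows that $X$ is a complement of the kernel, so the index is one.
Hence $n_-(\mathcal K|_X)=k$.

Finally, \eqref{eq:z-est} gives
$|(u^*)^{q+1}-U_i^{q+1}|\le C\min\{\rho,e^{-\gamma s_i}\}$ where $y_i$ is the
nearest center. The total error in the integral is $O(k\rho\ell^N)=o(1)$.
\end{proof}

\section{The number of positive solutions}\label{sec:count}

\subsection{Joining separated chains}

We return to the potential $a_\eps$ and undo the normalizations. A chain
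$z^m$ with center set $Y^m$ then solves the system with a potential
$\tilde a^m$ which equals $a_\eps$ within distance $cL_1$ of $Y^m$.
It satisfies $|z^m|\le Ce^{-c\dist(y,Y^m)}$.

\begin{lemma}\label{lem:glue}
There is $K$ with the following property. Take at most $n+1$ chains whose
center sets have mutual distances at least $K\ell$, and put
$\bar z=\sum z^m$. Then \eqref{eq:system} has exactly one solution with
$\|z-\bar z\|_\infty\le\eps^{4/\tau}$. It is nondegenerate, its relative
Morse index is $\sum\mrel(z^m)$, and its energy is the sum of their
energies up to $o(1)$.
\end{lemma}

\begin{proof}
In this proof, \emph{small} means $O(\eps^{cK})$ with $c>0$ independent of
$K$. Put $\sB^m=\sB(z^m)$. Both $\mathcal E(\bar z)$ and
$\sB(\bar z)-\sum\sB^m$ are small in $L^\infty$. Suppose
$\mathcal H_{\bar z}w=F$, and set $w^m=(SA)^{-1}(\sB^mw)$. Then
\[
 |w^m|\le C\|w\|_\infty e^{-c\dist(y,Y^m)},\qquad
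 \Bigl\|w-\sum w^m\Bigr\|_\infty\le C\|F\|_\infty+C\eps^{cK}\|w\|_\infty.
\]
The linearization of the $m$th chain maps $w^m$ to
$\sB^m(w-w^m)+(\tilde a^m-a_\eps)Sw^m$. The norm of this function is at most
$C\|F\|_\infty+C\eps^{cK}\|w\|_\infty$. For large $K$, Lemma~\ref{lem:chain}
and absorption give $\|\mathcal H_{\bar z}^{-1}\|\le C\eps^{-3}$.

On the stated ball, $\|\sB(z)-\sB(\bar z)\|_\infty\le C\eps^4$. The
contraction principle gives a unique solution, with $z-\bar z$ small and
$\mathcal H_z$ invertible. Positivity follows from the maximum principle.
The energy statement follows from \eqref{eq:decay}.

By definition, $\mrel(z)$ is the number of eigenvalues above one of the
compact self-adjoint operator
$\mathcal T=\sB(z)^{1/2}(SA)^{-1}\sB(z)^{1/2}$ on $(L^2)^2$. Define
$\mathcal T^m$ likewise for $z^m$ and $\tilde a^m$. Its eigenvalues have
distance at least $c\eps^3$ from one, by Lemma~\ref{lem:chain}. Compress
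$\mathcal T^m$ to the $K\ell/3$-neighborhood of $Y^m$; this changes it by a
small operator. These neighborhoods are disjoint. By exponential decay of
the coefficients and Green kernels, $\mathcal T$ differs from the direct sum
of the compressions by a small operator. The min--max principle gives
additivity of the index.
\end{proof}

\subsection{The exact count}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
For admissible $\mathbf k$, take the $k_i$-chain at each $P_i$ with
$k_i\ge1$. Their center sets are at distance of order $1/\eps$.
Lemmas~\ref{lem:chain} and \ref{lem:glue} give $z_{\mathbf k}$, with the
stated index and energy. Elliptic estimates give $C^2$ closeness to the
profiles. By (F1) and Lemma~\ref{lem:bounds}, its type is $\mathbf k$.

Let $z$ be any solution of this type satisfying \eqref{eq:threshold}.
Normalize at a point $P_i$ with $k_i\ge1$, and put $\hat z=\chi(y/L_1)z$.
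This function solves the system with potential $\tilde a$ up to
$O(\eps^\infty)$. By Proposition~\ref{prop:decomposition}, it is within
$o(1)$ of a sum of $k_i$ profiles. The implicit function theorem allows us
to move each center by $o(1)$ so that all moments
$\langle\zeta_{l\alpha},\hat z\rangle$ vanish. The resulting configuration
$Y$ belongs to $\mathcal Y$, by \eqref{eq:file} when $k_i\ge2$.

Subtract the equations for $\hat z$ and $z(Y)$. Lemma~\ref{lem:linear} gives
\[
 \|\hat z-z(Y)\|_\infty+|c(Y)|=O(\eps^\infty).
\]
By \eqref{eq:gradient} and Proposition~\ref{prop:critical},
$Y-Y^*=O(\eps^\infty)$. By \eqref{eq:Z-est}, $\hat z$ is within
$O(\eps^\infty)$ of the chain. Away from these regions $z$ is
$O(\eps^\infty)$, by \eqref{eq:decay}. Thus $z$ lies in the uniqueness ball
of Lemma~\ref{lem:glue}, and $z=z_{\mathbf k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
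By Theorem~\ref{thm:structure}, each solution satisfying
\eqref{eq:threshold} has admissible type, and it has at most $CE_\eps$
peaks. Theorem~\ref{thm:unique} identifies it with $z_{\mathbf k}$.
Different types give different solutions, so the energy expansion gives
both inequalities. There are $2^{n_0}$ choices at the minima. For each,
the choices at the saddles are the lattice points of a simplex with volume
asymptotic to $E^{n_1}/(n_1!\prod_{\iota_i=1}m_i)$.
\end{proof}

\section{Failure of uniqueness above the threshold}\label{sec:sharp}

Normalize at the saddle in Theorem~\ref{thm:sharp}, and choose $\alpha\ge2$
with $\partial_1^2\partial_\alpha a(0)\ne0$. The next lemma measures how far
a chain passes from the saddle.

\begin{lemma}\label{lem:offset}
Let $\eps^{-1/3}\le k\le\eps^{-11/20}$ and $\Theta=\eps(k\ell)^2$. The
centers of the $k$-chain satisfy $\min_i|y_i|\ge c\Theta$.
\end{lemma}

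\begin{proof}
Let $\tilde a^0$ be defined like $\tilde a$, using the quadratic Taylor
polynomial of $a$, and put $\dot a=\tilde a-\tilde a^0$.
Sections~\ref{sec:projected} and \ref{sec:position} apply to all potentials
$\tilde a^0+s\dot a$, $0\le s\le1$, with the same set $\mathcal C$. Let $Y^0$
be the critical configuration for $s=0$. By uniqueness and symmetry,
$y_i^0=(t_i,0)$ with $t_{k+1-i}=-t_i$.

At fixed $Y$, the derivative of the reduced action in $s$ is
$\int\dot a\,uv$, because the constraints in \eqref{eq:projected} do not
depend on $s$. Also $|\dot a|\le C\eps^3|y|^3$. By \eqref{eq:response} and
Taylor's formula,
\begin{equation}\label{eq:bending}
\begin{split}
 \nabla_i\Phi(Y^0)&=\int U_iV_i\nabla\dot a+O\bigl(\eps^3(k\ell)^3\rho\ell^N\bigr)\\
 &=\tfrac12M\eps^3t_i^2\,\nabla\partial_1^2a(0)+o(\eps^2\Theta).
\end{split}
\end{equation}
Put $\xi=Y^*-Y^0$, and let $\bar H$ be the average of $D^2\Phi$ on the
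segment between these configurations. Then $\bar H\xi=-\nabla\Phi(Y^0)$,
and $\bar H$ satisfies \eqref{eq:form} with averaged coefficients. Thus
$\|\xi\|_*\le C\Theta\sqrt k$.

With these coefficients, let $(g_i)$ solve
\begin{equation}\label{eq:scalar}
 \mu_\alpha g_i-(J_i-J_{i-1})=\eps t_i^2,\qquad
 J_j=\kappa_j\nu_jD_jg,\qquad J_0=J_k=0.
\end{equation}
Put $b=\frac12M\partial_1^2\partial_\alpha a(0)\ne0$. Test \eqref{eq:form}
with the vector whose only nonzero component is $\xi^\alpha+bg$, in the
$\alpha$th direction. By \eqref{eq:bending},
$\|\xi^\alpha+bg\|_*=o(\Theta\sqrt k)$. On the middle range
$k/4\le i\le3k/4$ we have $\nu_i\asymp k^2$. The discrete Sobolev inequality
therefore gives
\begin{equation}\label{eq:middle}
 \max_{k/4\le i\le3k/4}|\xi_i^\alpha+bg_i|=o(\Theta).
\end{equation}

The maximum principle in \eqref{eq:scalar} gives $0<g_i\le C\Theta$.
Summation gives $\sum g_i\ge ck\Theta$. Hence $g_i\ge c\Theta$ at some index
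in $[c'k,(1-c')k]$, for a fixed $c'\in(0,1/4)$. Divide \eqref{eq:scalar} by
$g_i$ and sum by parts. This yields
\[
 \sum_j\kappa_j\nu_j|D_j\log g|^2
 \le\sum_j\kappa_j\nu_j\frac{|D_jg|^2}{g_jg_{j+1}}\le\mu_\alpha k.
\]
By Cauchy--Schwarz, $\log g$ has bounded oscillation on $[c'k,(1-c')k]$. So
$g_i\ge c\Theta$ throughout the middle range, and \eqref{eq:middle} gives
$|y_i^\alpha|\ge c\Theta$ there. For the other indices,
$|t_i|\ge ck\ell$, while $|\xi_i|\le C\Theta\sqrt k=o(k\ell)$. Since
$\Theta=o(k\ell)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
If $k\ge C_0(\eps\ell)^{-1/2}$, Lemma~\ref{lem:offset} shows that the
centers of both the $k$-chain and the $(k-1)$-chain have distance at least
$cC_0^2\ell$ from the origin. By Lemma~\ref{lem:box}, the center of the
$1$-chain is $o(1)$. For large $C_0$, Lemma~\ref{lem:glue} joins the
$1$-chain to the $(k-1)$-chain. The result is a nondegenerate solution with
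$k$ peaks and energy $km_i+o(1)$. Its value at $P_i$ tends to the central
value of the ground state. The solution obtained from the $k$-chain has the
same type and energy expansion, but its value at $P_i$ tends to zero. The
two solutions are therefore distinct.
\end{proof}

\end{document}
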